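\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{Div}

\title{A short proof of almost sure global well-posedness for the cubic wave equation on the sphere and the Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of de Suzzoni's theorem that the cubic wave equation on $S^3$ is almost surely globally well-posed for random data in $L^2\times H^{-1}$. It consists of a first moment bound, Fatou's lemma and the integration of one differential inequality. The companion theorem on $\R^3$ is then deduced through the Penrose transform, with a better rate of decay.
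\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the results of A.-S. de Suzzoni \cite{dS} on the cubic wave equation with rough random data. They carry over to the sphere a theorem of N. Burq and N. Tzvetkov \cite{BT} on the torus, by means of a basis of spherical harmonics with bounded $L^p$ norms, due to N. Burq and G. Lebeau \cite{BL}.

The delicate case is that of data in $L^2\times H^{-1}$, for which the free wave need not be bounded. In \cite{BT} it is handled in the manner of Yudovich \cite{Y}. To each exponent $p$ is attached an event, whose probability is controlled by tail estimates and on which a bootstrap bounds the energy. Long times are reached because the $L^p$ norm of the free wave grows like $\sqrt p$. With the basis of \cite{dS} the available bound is of order $p$, and that paper adds a splitting into low and high frequencies, with an $L^\infty$ estimate for the former. Uniformly bounded bases have since been constructed \cite{HWZZ}. The argument of \cite{BT} applies to them, but the measure on the data depends on the basis, so this does not recover the theorem of \cite{dS}.

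The randomization is the following. All functions are real-valued, as in Section 2 of \cite{dS}. Let $(e_{n,k})_{n\geq1,\,1\leq k\leq n^2}$ be an orthonormal basis of $L^2(S^3)$ with $(1-\Delta_{S^3})e_{n,k}=n^2e_{n,k}$, and set $C_p=\sup_{n,k}\|e_{n,k}\|_{L^p}$. Assume that
\begin{equation}\label{H}
C_{p_m}\leq C\sqrt{p_m}\quad\mbox{for some sequence } p_m\to\infty .
\end{equation}
This is condition (1) of \cite{dS}, under which the theorems are proved there. Let $\sigma\geq0$, let $\alpha_{n,k},\beta_{n,k}$ be real numbers with
$$\sum_{n,k}\big(n^{2\sigma}\alpha_{n,k}^2+n^{2\sigma-2}\beta_{n,k}^2\big)<\infty ,$$
and let $a_{n,k},b_{n,k}$ be independent centred random variables with uniformly bounded variances. The series
$$u_0=\sum_{n,k}\alpha_{n,k}a_{n,k}e_{n,k}\; ,\qquad u_1=\sum_{n,k}\beta_{n,k}b_{n,k}e_{n,k}$$
converge in mean square in $H^\sigma\times H^{\sigma-1}$. Call $\mu$ the law of $(u_0,u_1)$. Write $P=\partial_T^2+1-\Delta_{S^3}$, and let $U(T)$ be the flow of $Pu=0$.

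\begin{theorem}\label{sphere}
There is a set $E$ with $\mu(E)=1$ such that, for every $(v_0,v_1)\in E$, the problem
$$Pu+u^3=0\; ,\qquad (u,\partial_Tu)_{|T=0}=(v_0,v_1)$$
has exactly one solution in $U(T)(v_0,v_1)+\mathcal C(\R,H^1(S^3))$.
\end{theorem}

The sub-Gaussian variables of \cite{dS} are centred with bounded variances, so they are covered. That finite variance should suffice in results of this kind was conjectured by W. Ruffenach and N. Tzvetkov \cite{RT}.

The idea of the proof is that a growth of order $p$ is already enough. The energy inequality of \cite{BT} has the form $\E'\lesssim\|g\|_{L^p}\E^{1+3/p}$, where $g$ is the free wave. Integrated up to a blow-up time, it bounds $\E^{-3/p}$, which tends to $1$ as $p\to\infty$ \emph{whatever the value of $\E$}. The remaining lifespan thus has a lower bound independent of the energy, which is absurd. All that is needed is $\liminf\|g\|_{L^p}/p<\infty$, and Fatou's lemma gives this almost surely. Tail estimates, the bootstrap, the frequency splitting and the distinction between $\sigma=0$ and $\sigma>0$ all disappear. Letting $p\to\infty$ in such an inequality is the classical device of Wolibner and Yudovich; see \cite{L} for an account, and for its use with a bootstrap for wave equations.

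The second result concerns $\R^3$. Let $\Pi$ be the Penrose transform of initial data and $\mathcal L^2\times\mathcal H^{-1}$ the image of $L^2\times H^{-1}$ under $\Pi$; both are described in Section \ref{sec-penrose}. Let $\nu=\Pi_*\mu$, let $L(t)$ be the flow of $\Box=\partial_t^2-\Delta_{\R^3}$, and write $\jp t=(1+t^2)^{1/2}$.

\begin{theorem}\label{euclid}
There is a set $F\subset\mathcal L^2\times\mathcal H^{-1}$ with $\nu(F)=1$ such that, for every $(f_0,f_1)\in F$, the problem
$$\Box f+f^3=0\; ,\qquad (f,\partial_tf)_{|t=0}=(f_0,f_1)$$
has exactly one solution in $L(t)(f_0,f_1)+\mathcal C(\R,H^1(\R^3))$. For $2<q\leq6$, it satisfies
$$\|f(t)-L(t)(f_0,f_1)\|_{L^q}=O\big(\jp t^{-1+2/q}\big)\; .$$
\end{theorem}

This contains the bound $O(\jp t^{-1/3})$ for $18/5<q\leq6$ stated in \cite{dS}.

\paragraph{Plan of the paper} Section 2 is the whole proof of Theorem \ref{sphere}. Section 3 transfers the solution to $\R^3$, as in \cite{dS}, and Section 4 proves its uniqueness and decay.

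Neither appendix is used in these proofs. Appendix \ref{app-basis} builds a basis satisfying \eqref{H} without concentration of measure. Appendix \ref{app-any} is a complement. The introduction of \cite{dS} mentions only that each $C_p$ is finite, although the proof for $\sigma=0$ relies on \eqref{H}. A separate and less elementary argument shows that the theorems also hold under that weaker assumption.

\section{Almost sure global solutions on the sphere}

\subsection{The random free wave and the local theory}

The frequencies $n$ are integers, so free waves are $2\pi$-periodic in time. Denote by $\|\cdot\|_{s,p}$ the norm of $L^s([-\pi,\pi],L^p(S^3))$. The first lemma is the usual moment computation for random series (compare \cite{BT0}). It rests on Khintchine's inequality for independent random signs $\varepsilon_j$:
\begin{equation}\label{khin}
\Big(\EE\Big|\sum\varepsilon_jc_j\Big|^p\Big)^{1/p}\leq\sqrt p\,\Big(\sum c_j^2\Big)^{1/2},\qquad p\geq2 .
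\end{equation}

\begin{lemma}\label{moment}
If $2\leq s\leq p<\infty$ and $C_p<\infty$, then
$$\EE\|U(T)(u_0,u_1)\|_{s,p}\leq C\sqrt p\,C_p\; ,$$
with $C$ independent of $s$ and $p$.
\end{lemma}

\begin{proof}
Write $U(T)(u_0,u_1)=\sum\xi_j\phi_j$, where $\xi_j$ runs through the $a_{n,k}$ and $b_{n,k}$, and $\phi_j$ through the corresponding functions $\alpha_{n,k}\cos(nT)e_{n,k}$ and $\beta_{n,k}n^{-1}\sin(nT)e_{n,k}$. Then $\sum\|\phi_j\|_{s,p}^2\leq CC_p^2$.

Consider first finite sums. For fixed real numbers $x_j$, Minkowski's inequality and \eqref{khin} give
$$\Big(\EE\Big\|\sum\varepsilon_jx_j\phi_j\Big\|_{s,p}^p\Big)^{1/p}\leq\sqrt p\,\Big\|\Big(\sum x_j^2\phi_j^2\Big)^{1/2}\Big\|_{s,p}\leq\sqrt p\,\Big(\sum x_j^2\|\phi_j\|_{s,p}^2\Big)^{1/2}.$$
Let $(\xi_j')$ be an independent copy of $(\xi_j)$. The $\xi'_j$ are centred and the $\xi_j-\xi_j'$ are symmetric, hence
$$\EE\Big\|\sum\xi_j\phi_j\Big\|_{s,p}\leq\EE\Big\|\sum\varepsilon_j(\xi_j-\xi'_j)\phi_j\Big\|_{s,p}\leq C\sqrt p\,\Big(\sum\|\phi_j\|_{s,p}^2\Big)^{1/2}.$$
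This shows that the partial sums are Cauchy in mean, and the bound passes to the limit.
\end{proof}

With $g=U(T)(v_0,v_1)$ and $u=g+v$, the problem becomes
\begin{equation}\label{eqv}
Pv+(g+v)^3=0\; ,\qquad (v,\partial_Tv)_{|T=0}=(0,0)\; .
\end{equation}
Its local theory is standard; see \cite[Proposition 2.1]{BT}.

\begin{lemma}\label{local}
Let $g$ be $2\pi$-periodic with $\|g\|_{6,6}<\infty$. Then \eqref{eqv} has a unique maximal solution which is continuous with values in $H^1$, and $\partial_Tv$ is continuous with values in $L^2$. If an endpoint $T_*$ of its interval of existence is finite, then $(v,\partial_Tv)$ is unbounded in $H^1\times L^2$ near $T_*$.
\end{lemma}

\begin{proof}
On an interval $I$ of length at most $1$, Duhamel's formula maps data in $H^1\times L^2$ and a source in $L^1(I,L^2)$ boundedly to $(v,\partial_Tv)\in\mathcal C(I,H^1\times L^2)$. Since $H^1\subset L^6$,
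\begin{equation}\label{lip}
\|(g+v)^3-(g+v')^3\|_{L^2}\leq C\big(\|g\|_{L^6}^2+\|v\|_{H^1}^2+\|v'\|_{H^1}^2\big)\|v-v'\|_{H^1}\; .
\end{equation}
Uniqueness follows by Gronwall's lemma. Moreover $\int_I\|g\|_{L^6}^j\,dT\leq|I|^{1-j/6}\|g\|_{6,6}^j$ for $j=2,3$. The Duhamel map is therefore a contraction of a ball of $\mathcal C(I,H^1)$ once $|I|$ is small in terms of $\|g\|_{6,6}$ and of the norm of the data. This gives existence and the last assertion.
\end{proof}

\subsection{Global solutions on the sphere: all $\sigma\geq0$ at once}

\begin{proposition}\label{global}
Let $g$ be $2\pi$-periodic and suppose that
$$\Lambda=\liminf_{p\to\infty}\frac{\|g\|_{6,p}}{p}<\infty\; .$$
Then the solution of \eqref{eqv} is global.
\end{proposition}

\begin{proof}
The hypothesis implies $\|g\|_{6,6}<\infty$, so Lemma \ref{local} applies. Set
$$\E(T)=1+\int_{S^3}\Big((\partial_Tv)^2+|\nabla v|^2+v^2+\frac12v^4\Big)\; .$$
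This function is locally absolutely continuous, and
$$\E'=2\int\partial_Tv\,\big(v^3-(g+v)^3\big)\leq C\E^{1/2}\big(\|g\|_{L^6}^3+\|gv^2\|_{L^2}\big)\; .$$
For $p\geq6$, the inequalities of H\"older and Sobolev give
$$\|gv^2\|_{L^2}\leq\|g\|_{L^p}\|v\|_{L^4}^{2-12/p}\|v\|_{L^6}^{12/p}\leq C\|g\|_{L^p}\E^{1/2+3/p}\; ,$$
with $C$ independent of $p$. As $\E\geq1$, it follows that
$$-\frac{d}{dT}\,\E^{-3/p}\leq\frac Cp\big(\|g\|_{L^6}^3+\|g\|_{L^p}\big)\; .$$

Suppose that the solution stops at a finite time $T_*>0$, so that $\E\to\infty$ along a sequence of times increasing to $T_*$. Fix $0<\delta<\min(1,T_*)$. Integrating from $T_*-\delta$ to these times gives
$$\E(T_*-\delta)^{-3/p}\leq\frac Cp\,\|g\|_{6,6}^3+C\delta^{5/6}\,\frac{\|g\|_{6,p}}p\; .$$
Let $p\to\infty$ along a sequence realizing $\Lambda$. The result is $1\leq C\Lambda\delta^{5/6}$, which is false for small $\delta$. Negative times are treated by reversing $T$.
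\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $E$ be the set of $(v_0,v_1)$ for which
$$\liminf_{m\to\infty}\,p_m^{-1}\|U(T)(v_0,v_1)\|_{6,p_m}<\infty\; .$$
It is a Borel set, as each of these norms is lower semicontinuous. By Fatou's lemma, Lemma \ref{moment} and \eqref{H}, the $\mu$-integral of this lower limit is at most $C\liminf_m C_{p_m}/\sqrt{p_m}<\infty$. Hence $\mu(E)=1$. For data in $E$, Proposition \ref{global} gives existence and Lemma \ref{local} gives uniqueness.
\end{proof}

\begin{remark}
If $\sigma>0$, then \eqref{H} can be replaced by $C_p<\infty$ for one $p>\max(6,3/\sigma)$. Indeed, Lemma \ref{moment} with the coefficients multiplied by $n^\sigma$ puts the free wave almost surely in $L^6_TW^{\sigma,p}\subset L^6_TL^\infty$, so that $\Lambda=0$.
\end{remark}

\section{From the sphere to the Euclidean space}\label{sec-penrose}

\subsection{The Penrose transform}

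Write $x=r\omega\in\R^3$ and $y=(\cos R,\omega\sin R)\in S^3$, with $\omega\in S^2$. The relations $T\pm R=2\arctan(t\pm r)$ define a diffeomorphism $\Phi(t,x)=(T,y)$ from $\R\times\R^3$ onto $\{|T|+R<\pi\}$. Set
$$\Omega=\frac2{\jp{t+r}\jp{t-r}}=\cos T+\cos R\; ,\qquad \tilde u=\Omega\cdot(u\circ\Phi)\; .$$
The following identities are classical (see for instance \cite{H}):
\begin{equation}\label{penrose}
\sin T=t\Omega\; ,\quad\sin R=r\Omega\; ,\quad dT\,dy=\Omega^4\,dt\,dx\; ,\quad\Box\tilde u=\Omega^3\,(Pu)\circ\Phi\; .
\end{equation}
As $\Omega\leq2$, they imply
\begin{equation}\label{norms}
\|\tilde u\|_{L^6(\R\times\R^3)}\leq C\|u\|_{6,6}\; ,\qquad\|\Omega^3\,h\circ\Phi\|_{L^2(\R\times\R^3)}\leq C\|h\|_{2,2}\; .
\end{equation}

Let $\Omega_0=2/(1+r^2)$ and $\Phi(0,x)=(0,\Phi_0(x))$. If $u$ has data $(v_0,v_1)$, then $\tilde u$ has data
$$\Pi(v_0,v_1)=(\Omega_0\,v_0\circ\Phi_0\; ,\ \Omega_0^2\,v_1\circ\Phi_0)\; .$$
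The map $\Pi$ is an isometry from $L^2\times H^{-1}$ onto the space $\mathcal L^2\times\mathcal H^{-1}$ with norms $\|\Omega_0^{1/2}f_0\|_{L^2}$ and $\|\Omega_0^{-1/2}(1-H_1)^{-1/2}f_1\|_{L^2}$, where $H_1$ is $\Delta_{S^3}$ conjugated by the second component of $\Pi$. (In \cite{dS} the second norm is written with $(1-H_1)^{-1}$, which defines a larger space.) The set $F=\Pi(E)$ has full $\nu$-measure.

\subsection{Existence of the solution}

Let $(v_0,v_1)\in E$ and $(f_0,f_1)=\Pi(v_0,v_1)$, and let $u=g+v$ be the solution on the sphere. Then $h=Pv=-u^3$ satisfies $\|h\|_{2,2}<\infty$, and
\begin{equation}\label{transfer}
\tilde g=L(t)(f_0,f_1)\; ,\qquad\tilde v(t)=\int_0^t\frac{\sin((t-t')\sqrt{-\Delta})}{\sqrt{-\Delta}}\,(\Omega^3\,h\circ\Phi)(t')\,dt'\; .
\end{equation}
Indeed, for smooth data and smooth $h$, these linear identities follow from \eqref{penrose} and from uniqueness for the linear wave equation. They extend by density, thanks to \eqref{norms} and to the continuity of $L(t)$ on distributions. The source in \eqref{transfer} belongs to $L^2(\R\times\R^3)$, so $\tilde v\in\mathcal C(\R,H^1(\R^3))$. Since $\Omega^3h\circ\Phi=-\tilde u^3$, the function $f=\tilde u$ is a solution in the class of Theorem \ref{euclid}.

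\section{Uniqueness and scattering on the Euclidean space}

\subsection{Uniqueness}

By \eqref{norms}, $\tilde g\in L^6(\R\times\R^3)$. Inequality \eqref{lip} holds on $\R^3$, and so does the linear estimate from $L^1L^2$ to $L^\infty H^1$ on bounded time intervals. Gronwall's lemma thus gives uniqueness in $\tilde g+\mathcal C(\R,H^1(\R^3))$, as in Lemma \ref{local}.

\subsection{Decay of the nonlinear part}

Since $f-L(t)(f_0,f_1)=\tilde v$, the next lemma completes the proof of Theorem \ref{euclid}.

\begin{lemma}
If $Pv=h$ with zero data and $2<q\leq6$, then
$$\|\tilde v(t)\|_{L^q(\R^3)}\leq C(q)\jp t^{-1+2/q}\|h\|_{2,2}\; .$$
\end{lemma}

\begin{proof}
By \eqref{transfer}, density and symmetry, assume that $h$ is smooth and $t\geq0$. Solving $\sin T=t(\cos T+\cos R)$ shows that $\Phi(\{t\}\times\R^3)$ is, up to one point, the graph of the smooth function
$$\tau(y)=\arctan t+\arcsin\big(t\jp t^{-1}\cos R\big)\; ,$$
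which satisfies $0\leq\tau<\pi$ and $|\nabla\tau|\leq1$. Let $V(y)=v(\tau(y),y)$. The energy identity on $\{0<T<\tau(y)\}$ gives
$$\|V\|_{H^1}^2\leq\int_{S^3}\big(v_T^2+2v_T\nabla v\cdot\nabla\tau+|\nabla v|^2+v^2\big)_{|T=\tau}=2\iint_{0<T<\tau}h\,v_T\leq C\|h\|_{2,2}^2\; .$$
Hence $\|V\|_{L^6}\leq C\|h\|_{2,2}$. At fixed $t$,
$$dy=\Omega^2\,\partial_rR\,dx\geq\Omega^2\jp{t-r}^{-2}dx\; .$$
As $\tilde v(t)=\Omega V$, H\"older's inequality with $1/\ell=1/q-1/6$ yields
$$\|\tilde v(t)\|_{L^q}\leq C\|V\|_{L^6(S^3)}\big\|\jp{t+r}^{-2/3}\jp{t-r}^{-1/3}\big\|_{L^\ell(\R^3)}\; .$$
Here $\ell>3$. For $\ell=\infty$ the last norm is at most $\jp t^{-2/3}$. Otherwise, as $r\leq\jp{t+r}$, its $\ell$-th power is at most $C\jp t^{2-2\ell/3}\int_\R\jp s^{-\ell/3}ds$. Finally $2/\ell-2/3=-1+2/q$.
\end{proof}

\appendix

\section{Appendix: a basis made of translates}\label{app-basis}

The existence of bases satisfying \eqref{H} is proved in \cite{dS}, following \cite{BL}, by concentration of measure. On $S^3$ one good function per eigenspace is enough. The construction below adapts that of J. Bourgain \cite{B} for holomorphic polynomials, with random signs in place of the Rudin--Shapiro signs.

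\begin{proposition}
There is a basis $(e_{n,k})$ with $C_p\leq C\sqrt p$ for all integers $p\geq2$.
\end{proposition}

\begin{proof}
Identify $S^3$ with $SU(2)$, and let $z_\theta=\mathrm{diag}(e^{i\theta},e^{-i\theta})$. By the Peter--Weyl theorem, the normalized matrix coefficients $Y_{ab}$, $a,b\in\{1-n,3-n,\dots,n-1\}$, of the irreducible representation of dimension $n$ form an orthonormal basis of the complexified $n$-th eigenspace. They satisfy
$$Y_{ab}(z_\theta yz_\varphi)=e^{i(a\theta+b\varphi)}Y_{ab}(y)\; ,\qquad\sum_{a,b}|Y_{ab}|^2=\frac{n^2}{|S^3|}\; .$$
Each pair $(a,b)$ occurs once, so the phases can be chosen such that $Y_{-a,-b}=\overline{Y_{ab}}$.

Take random signs with $\varepsilon_{-a,-b}=\varepsilon_{ab}$, otherwise independent, and set $\psi=n^{-1}\sum\varepsilon_{ab}Y_{ab}$. At each point this is a real sum as in \eqref{khin}, with $\sum c_j^2\leq2/|S^3|\leq1$. Therefore
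$$\EE\sum_{p\geq2}(2\sqrt p)^{-p}\|\psi\|_{L^p}^p\leq|S^3|\; .$$
Fix signs for which the sum is at most $|S^3|$, so that $\|\psi\|_{L^p}\leq C\sqrt p$ for all $p$. The $n^2$ translates $\psi_{jk}(y)=\psi(z_{\pi j/n}\,y\,z_{\pi k/n})$, $0\leq j,k<n$, have the same $L^p$ norms as $\psi$. They are orthonormal, because
$$\langle\psi_{jk},\psi_{j'k'}\rangle=\frac1{n^2}\sum_ae^{i\pi a(j-j')/n}\sum_be^{i\pi b(k-k')/n}=\delta_{jj'}\delta_{kk'}\; .\qedhere$$
\end{proof}

\section{Appendix: bases with no growth condition}\label{app-any}

\begin{proposition}\label{any}
If $g$ is $2\pi$-periodic and $\|g\|_{38,38}<\infty$, the solution of \eqref{eqv} is global.
\end{proposition}

By Lemma \ref{moment}, Theorem \ref{sphere} then holds as soon as $C_{38}<\infty$. So does Theorem \ref{euclid}, since Sections 3 and 4 use only that $\|g\|_{6,6}$ and $\|u\|_{6,6}$ are finite.

The tool is an inequality of D. Serre \cite[Theorem 2.3]{S}: if $A$ is a smooth compactly supported field of positive semi-definite symmetric $4\times4$ matrices on $\R^4$, then
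\begin{equation}\label{serre}
\int(\det A)^{1/3}\leq C\|\Div A\|_{L^1}^{4/3}\; ,
\end{equation}
where $\Div$ is the row-wise divergence. The stress-energy tensor of a wave is not positive in general, but it becomes so after averaging and adding a correction. Below, $B_\rho$ is the ball of radius $\rho$ centred at $0$ in $\R^4$, and $\partial w=(-\partial_tw,\nabla_xw)$.

\begin{lemma}\label{gain}
If $w$ is smooth and $\Box w+w^3=h$ on $B_4$, then
$$\|w\|_{L^{38/9}(B_1)}^4\leq C\Big(1+\int_{B_4}\big(|\partial w|^2+w^4+h^2\big)\Big)\; .$$
\end{lemma}

\begin{proof}
Let $N^4$ be $10^8$ plus the integral on the right. Replace $w$ and $h$ by $N^{-1}w(\cdot/N)$ and $N^{-3}h(\cdot/N)$. Then
\begin{equation}\label{scaled}
\int_{B_{4N}}\big(|\partial w|^2+w^4+N^2h^2\big)\leq N^4\; ,
\end{equation}
and the claim becomes $\int_{B_N}|w|^{38/9}\leq CN^4$.

\emph{A positive tensor.} Fix $\chi\in\mathcal C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$, and write $\overline\phi=\phi*\chi^4$. On $B_{3N}$, set
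$$m=\overline{w^4}\; ,\quad s=\overline{w_t^2-|\nabla_xw|^2}\; ,\quad\zeta=1+\overline{|wh|}\; ,\quad G=\overline{\partial w\otimes\partial w}\; .$$
We have $\frac12\Box(w^2)=w_t^2-|\nabla_xw|^2-w^4+wh$ and $|\Box\chi^4|\leq C\chi^2$. By Cauchy--Schwarz, there is an absolute constant $K$ such that
$$|s-m|\leq Cm^{1/2}+\zeta\leq m/10+K\zeta\; .$$
Let $\eta=\mathrm{diag}(-1,1,1,1)$. If $\eta(\xi,\xi)=-1$, then $(\xi\cdot\partial w)^2\geq w_t^2-|\nabla_xw|^2$ by Lorentz invariance. Together with $G\geq0$, this gives $G+\theta\eta\geq0$ whenever $0\leq\theta\leq s$. Now take
$$\theta=s/2-m/4\; ,\qquad A=G+\theta\eta+5K\zeta I\; .$$
If $m\geq10K\zeta$, then $|s-m|\leq m/5$ and $\theta\pm m/10\in[0,s]$. Otherwise $|\theta\pm m/10|<5K\zeta$. In both cases $A\pm\frac m{10}\eta>0$. Thus $A>0$ and the eigenvalues of $\frac m{10}A^{-1/2}\eta A^{-1/2}$ lie in $(-1,1)$, whence $\det A\geq(m/10)^4$.

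The matrix $G+\theta\eta$ is the averaged stress-energy tensor, so
$$\Div A=-\overline{h\,\partial w}+5K\nabla_{t,x}\zeta\; .$$
By \eqref{scaled}, $\|h\|_{L^2}\leq N$ and $\|w\|_{L^2}+\|\partial w\|_{L^2}\leq CN^2$. Hence $\|A\|_{L^1}\leq CN^4$ and $\|\Div A\|_{L^1}\leq CN^3$ on $B_{3N}$. Applying \eqref{serre} to $\chi(2\cdot/(3N))A$ gives
$$\int_{B_{3N/2}}m^{4/3}\leq CN^4\; .$$

\emph{Removing the average.} Cover $B_N$ by the cubes $Q$ of a grid of side $1/2$ that meet it, and let $Q^*$ be the concentric ball of radius $10$. Put
$$m_Q=\int_Qw^4\; ,\qquad e_Q=\int_{Q^*}\big(1+|\partial w|^2+w^4+h^2\big)\; .$$
Since $m\geq m_Q$ on $Q$, we have $\sum m_Q^{4/3}\leq CN^4$. Also $\sum e_Q\leq CN^4$. The energy inequality in a light cone, averaged over the initial time, bounds the energy of each time slice of $Q$ by $Ce_Q$. Sobolev's inequality then gives $\int_Qw^6\leq Ce_Q^3$. By H\"older's inequality, used twice,
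$$\int_{B_N}|w|^{38/9}\leq C\sum_Qm_Q^{8/9}e_Q^{1/3}\leq C\Big(\sum_Qm_Q^{4/3}\Big)^{2/3}\Big(\sum_Qe_Q\Big)^{1/3}\leq CN^4\; .\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{any}]
Let $J=[T_0,T_1]$ have length at most $1$, and let $v$ be a finite energy solution of $Pv+v^3=h\in L^2(J\times S^3)$. With $\E$ as in Section 2, the claim is that
\begin{equation}\label{apriori}
\sup_J\E^{1/2}+\|v\|_{L^{38/9}(J\times S^3)}^2\leq C\big(\E(T_0)^{1/2}+\|h\|_{L^2(J\times S^3)}\big)\; .
\end{equation}
Extend $h$ by $0$. The solution then extends to all times, since $|\E'|\leq2\E^{1/2}\|h\|_{L^2(S^3)}$, and this also bounds $\E^{1/2}$ by the right side of \eqref{apriori} for $|T-T_0|\leq2\pi$. By continuous dependence and persistence of regularity, which are classical for this equation, $v$ and $h$ may be assumed smooth. By \eqref{penrose}, Lemma \ref{gain} applies to $\tilde v$ and bounds $v$ in $L^{38/9}(\Phi(B_1))$. The same holds after a rotation or a time translation. A fixed number of such copies of $\Phi(B_1)$ cover $J\times S^3$, which proves \eqref{apriori}.

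Suppose now that the solution of \eqref{eqv} stops at a finite time $T_*>0$. Apply \eqref{apriori} with $T_1<T_*$ and $h=v^3-(g+v)^3$. As $\frac1{38}+\frac{18}{38}=\frac12$,
$$\|h\|_{L^2(J\times S^3)}\leq C\|g\|_{6,6}^3+C\|g\|_{L^{38}([T_0,T_*]\times S^3)}\big(\E(T_0)^{1/2}+\|h\|_{L^2(J\times S^3)}\big)\; .$$
For $T_0$ close to $T_*$ the last term can be absorbed. Then $\|h\|_{L^2(J\times S^3)}$, and hence $\sup_J\E$, is bounded independently of $T_1$, which contradicts Lemma \ref{local}. Negative times are symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Applications of the spaces of homogeneous polynomials to some problems on the ball algebra}, Proc. Amer. Math. Soc. 93 (1985), 277--283.

\bibitem{BL} N. Burq and G. Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 917--962.

\bibitem{BT0} N. Burq and N. Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I: local theory}, Invent. Math. 173 (2008), 449--475.

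\bibitem{BT} N. Burq and N. Tzvetkov, \emph{Probabilistic well-posedness for the cubic wave equation}, J. Eur. Math. Soc. 16 (2014), 1--30; arXiv:1103.2222.

\bibitem{HWZZ} M. He, P. Wang, F. Zhang and Z. Zhu, \emph{Uniformly bounded real spherical harmonic bases in dimensions three and higher}, arXiv:2611.41316.

\bibitem{H} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.

\bibitem{L} M. Latocca, \emph{Almost sure existence of global solutions for supercritical semilinear wave equations}, arXiv:1809.07061.

\bibitem{RT} W. Ruffenach and N. Tzvetkov, \emph{Numerical study of probabilistic well-posedness of one dimensional fractional nonlinear wave equations}, arXiv:2604.05938.

\bibitem{S} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234; arXiv:1705.00331.

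\bibitem{dS} A.-S. de Suzzoni, \emph{Consequences of the choice of a particular basis of $L^2(S^3)$ for the cubic wave equation on the sphere and the Euclidian space}, arXiv:1207.2384.

\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
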